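# Cohomological Hall algebras of points on a surface with arbitrary support

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hennecart proved that the cohomological Hall algebras (CoHAs) of finite-length sheaves on $\mathbf A^2$ supported at the origin or on a line are commutative. We give a PBW theorem and defining relations for the CoHA of finite-length sheaves on any smooth quasi-projective surface $S$, supported on any closed subset $Z$. No purity, properness or smoothness assumption is made on $Z$, and no purity assumption on $S$. The algebra is supercommutative exactly when $Z\ne S$ and every compact connected component of $Z$ is a point or an irreducible curve of self-intersection zero. An equivariant version gives presentations of both nilpotent CoHAs of $\mathbf A^2$ for the full two-dimensional torus.

## 1. Introduction

Let $S$ be a smooth connected quasi-projective complex surface and $Z\subseteq S$ a Zariski closed subset. Let $G$ be a connected linear algebraic group, possibly trivial, acting on $S$ and preserving $Z$. Let $M_n(Z)$ be the stack of length $n$ sheaves on $S$ supported set-theoretically in $Z$. We study the CoHA
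$$\mathcal A^G_{S,Z}=\bigoplus_{n\ge0}H^{\mathrm{BM},G}_*(M_n(Z),\mathbf Q),$$
an algebra over $H_G=H^*(BG,\mathbf Q)$. We place $H^{\rm BM}_i$ in degree $-i$. Commutators and symmetric powers obey the Koszul sign rule.

### 1.1. Previous results

* Hennecart [H, Theorems 1.1–1.3] proved that $\mathcal A_{\mathbf A^2,Z}$ is commutative when $Z$ is the origin or an axis. He computed both algebras for the torus with weights $(1,-1)$ and left the case $T=(\mathbf C^*)^2$ open.
* Jindal and Neguţ [JN] gave a shuffle model and generators for loop-nilpotent CoHAs of tripled quivers, and proved supercommutativity at $\hbar=0$. Their work covers an axis in $\mathbf A^2$, $T$-equivariantly.
* For $Z=S$, Kapranov and Vasserot [KV] computed the underlying graded vector space. Davison [D1], building on [SV], computed the algebra for $S=\mathbf A^2$. Mellit, Minets, Schiffmann and Vasserot [MMSV, Theorem B] computed it, and its compactly supported variant, when $S$ has **pure cohomology**, allowing torus actions. As noted in [H], the compactly supported variant realizes the fully nilpotent CoHA of $\mathbf A^2$ inside the $W$-algebra of $\mathbf P^2$.
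* Diaconescu, Porta, Sala, Schiffmann and Vasserot [DPSSV, Theorem 6.7] treated pairs $(S,Z)$ satisfying an additional assumption. It allows them to regard $H^{\rm BM}_*(Z)$ as an ideal of $H^*(S)$ and reduce to [MMSV].

### 1.2. Notation

Put $\Lambda=\mathbf Q[t_1,t_2]$ and
$$t_3=-t_1-t_2,\quad c_1=t_1+t_2,\quad c_2=t_1t_2,\quad \sigma_2=c_2-c_1^2,\quad\sigma_3=-c_1c_2 .$$
Thus $\sigma_2,\sigma_3$ are elementary symmetric functions of $t_1,t_2,t_3$. The positive half $Y$ of the affine Yangian of $\mathfrak{gl}_1$ (see [Ts]) is the $\Lambda$-algebra with generators $e_a$, $a\ge 0$, and relations
$$\sum_{k=0}^3(-1)^k\tbinom3k[e_{i+3-k},e_{j+k}]+\sigma_2\big([e_{i+1},e_j]-[e_i,e_{j+1}]\big)=\sigma_3(e_ie_j+e_je_i),\tag{Y1}$$
$$\sum_{\pi\in\mathfrak S_3}[e_{i_{\pi(1)}},[e_{i_{\pi(2)}},e_{i_{\pi(3)}+1}]]=0.\tag{Y2}$$
Define
$$D_{1,a}=e_a,\qquad D_{m+1,a}=\tfrac1{a+1}[D_{m,a+1},e_0].$$

A *type* is a finite sequence $\tau=((m_1,a_1),\dots,(m_\ell,a_\ell))$ with $m_i\ge1$ and $a_i\ge0$, weakly increasing in the lexicographic order. Write $\ell(\tau)=\ell$, $|\tau|=\sum m_i$ and $\operatorname{wt}\tau=\sum(a_i+1)$. Let $\Gamma_\tau\subseteq\mathfrak S_\ell$ be the stabilizer of the sequence.

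The products $D_\tau=D_{m_1,a_1}\cdots D_{m_\ell,a_\ell}$ form a $\Lambda$-basis of $Y$ (§2.3). We show in Proposition 6.1 that
$$[D_{m,a},D_{n,b}]=\sum_\tau\sigma_3^{\ell(\tau)-1}\,h^\tau_{m,a;n,b}\,D_\tau,\qquad h^\tau_{m,a;n,b}\in\mathbf Q[\sigma_2,\sigma_3].\tag{1}$$
Each polynomial $h^\tau_{m,a;n,b}$ can be computed from (Y1) and (Y2) by finite linear algebra.

Let $\mathfrak w$ be the Lie algebra with basis $w_{m,a}$ ($m\ge1$, $a\ge0$) and bracket
$$[w_{m,a},w_{n,b}]=(an-bm)\,w_{m+n,a+b-1}.$$

Finally, let $V=H^{\mathrm{BM},G}_*(Z)$. It carries the intersection product $\lambda\mu=\Delta_S^!(\lambda\times\mu)$, which is the cup product on cohomology of $S$ with supports in $Z$. We let $c_1,c_2$ act on $V$ as the equivariant Chern classes of $TS$. We assume throughout:

**(F)** The map $V\to H^{\rm BM}_*(Z)$ is surjective.

*This is no condition when $G$ is trivial.* It also holds whenever $H^{\rm BM}_{\rm odd}(Z)=0$. By Leray–Hirsch, (F) implies that $V$ is free over $H_G$ and that $H^{\mathrm{BM},G}_*(Z^k)=V^{\otimes k}$, with tensor products over $H_G$. Let $\Delta^k_*:V\to V^{\otimes k}$ be pushforward along the diagonal.

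### 1.3. Results

**Theorem A.** *There are $H_G$-linear maps $D_{m,a}:V\to H^{\mathrm{BM},G}_*(M_m(Z))$ of degree $2a+2$ with the following properties. Write*
$$D_\tau(\lambda_1\otimes\dots\otimes\lambda_\ell)=D_{m_1,a_1}(\lambda_1)\cdots D_{m_\ell,a_\ell}(\lambda_\ell).$$

1. *The maps $D_\tau$ give an isomorphism $\bigoplus_\tau(V^{\otimes\ell(\tau)})^{\Gamma_\tau}\xrightarrow{\sim}\mathcal A^G_{S,Z}$.*
2. *The $H_G$-algebra $\mathcal A^G_{S,Z}$ is presented by the generators $D_{m,a}(\lambda)$, linear in $\lambda$, and the relations*
$$[D_{m,a}(\lambda),D_{n,b}(\mu)]=\sum_\tau D_\tau\Big(\Delta^{\ell(\tau)}_*\big((-c_1)^{\ell(\tau)-1}h^\tau_{m,a;n,b}\,\lambda\mu\big)\Big).\tag{2}$$

For example, (Y1) with $i=j=0$ gives
$$[D_{1,2}(\lambda),D_{1,1}(\mu)]=D_{2,2}(\lambda\mu)+\tfrac13D_{2,0}(\sigma_2\lambda\mu)+\tfrac13D_{((1,0),(1,0))}\big(\Delta^2_*(c_1\lambda\mu)\big).$$

**Theorem B.** *The algebra $\mathcal A^G_{S,Z}$ is supercommutative if and only if the intersection product on $V$ is zero. For trivial $G$:*

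1. *$\mathcal A_{S,Z}$ is supercommutative if and only if $Z\neq S$ and every compact connected component of $Z$ is a point or an irreducible curve $C$ with $C^2=0$.*
2. *If $Z\ne S$, or if $S$ is affine, then $\mathcal A_{S,Z}\cong U(\mathfrak w\otimes V)$, where $[x\otimes\lambda,y\otimes\mu]=[x,y]\otimes\lambda\mu$.*

In particular, every closed subset $Z\subsetneq\mathbf A^2$ gives a supercommutative algebra. Theorems 1.1 and 1.2 of [H] are the cases of a point and a line.

**Theorem C.** *Let $T$ act on $\mathbf A^2$ with weights $t_1,t_2$. Let $(Z,\epsilon)$ be $(\{0\},t_1t_2)$ or $(\mathbf A^1\times 0,\,t_2)$. Pushforward identifies*
$$\mathcal A^T_{\mathbf A^2,Z}=\bigoplus_\tau\epsilon^{\ell(\tau)}\Lambda\, D_\tau\subseteq Y.$$
*This $\Lambda$-algebra is presented by the generators $X_{m,a}=\epsilon D_{m,a}$ and the relations*
$$[X_{m,a},X_{n,b}]=\epsilon\sum_\tau(\sigma_3/\epsilon)^{\ell(\tau)-1}h^\tau_{m,a;n,b}\,X_\tau ,$$
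*where $X_\tau$ is the ordered product. The fully nilpotent algebra is the intersection in $Y$ of the algebras of the two axes. The presentation specializes to every subtorus $G\subseteq T$, and $\mathcal A^G_{\mathbf A^2,Z}$ is commutative if and only if $\epsilon=0$ in $H_G$.*

At $t_1+t_2=0$ the nonlinear terms vanish, which accounts for the enveloping algebras in [H, Theorem 1.3].

**Theorem D.** *For every smooth connected quasi-projective surface $S$, the algebra $\mathcal A_{S,S}$ is presented by generators $e_a(\lambda)$, linear in $\lambda\in V\cong H^*(S)$, and the relations*
$$[e_a(\lambda),e_b(\mu)]=[e_a(\lambda\mu),e_b(1)],\tag{W0}$$
$$\begin{aligned}\sum_{k=0}^3(-1)^k\tbinom3k[e_{i+3-k}(\lambda),e_{j+k}(\mu)]&+[e_{i+1}(\sigma_2\lambda),e_j(\mu)]-[e_i(\sigma_2\lambda),e_{j+1}(\mu)]\\&=-(e_ie_j+e_je_i)\big(\Delta^2_*(c_1\lambda\mu)\big),\end{aligned}\tag{W1}$$
$$\sum_{\pi\in\mathfrak S_3}[e_{i_{\pi(1)}}(\lambda),[e_{i_{\pi(2)}}(\mu),e_{i_{\pi(3)}+1}(\nu)]]=0.\tag{W2}$$
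*Here $(e_ie_j)(\lambda\otimes\mu)=e_i(\lambda)e_j(\mu)$.*

### 1.4. What is new

Non-equivariantly, Theorems A and B hold for **all** pairs $(S,Z)$. They include non-pure surfaces, non-pure and non-compact supports, and supports whose homology does not embed in that of $S$, such as plane curves of positive genus. Theorem D removes the purity hypothesis from the presentation and spherical generation theorem of [MMSV]. Theorem C settles the two-parameter question of [H] by generators and defining relations, complementing the models of [JN] and [MMSV].

The main step is to show that the $GL_2$-equivariant fully nilpotent CoHA of $\mathbf A^2$ is universal. Its elements can be placed at a moving point of any surface, and deformation to the normal cone computes their products and commutators.

Several ideas come from earlier work. Expressing commutators as classes on the diagonal follows Neguţ's treatment of operators on moduli of sheaves [Ne]; see also [Pf]. The use of factorization for a PBW theorem comes from [KV]. The role of Euler classes in nilpotent brackets was observed in [H].

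## 2. Preliminaries

### 2.1. Bivariant homology

All classical stacks below are quotients of finite type schemes by linear algebraic groups. For $f:X\to B$ put
$$H^d(X/B)=\operatorname{Hom}(\mathbf Q_X,f^!\mathbf Q_B[d]).$$
Then $H([X/G]/BG)$ is equivariant Borel–Moore homology. We use the following standard facts [FM], [Kh, §§2–3].

* There are products $H(X/X')\otimes H(X'/B)\to H(X/B)$, proper representable pushforwards, and pullbacks along arbitrary maps $B'\to B$. They satisfy the bivariant axioms, including the projection formula. The resulting exterior product $\times$ over $B$ is graded commutative.
* The groups are insensitive to nilpotents. For $X_0\subseteq X$ closed, the sequence $H(X_0/B)\to H(X/B)\to H((X\smallsetminus X_0)/B)$ is exact.
* A quasi-smooth morphism $q$ has a fundamental class $[q]$, compatible with composition and derived base change.
* Let $i:B_0\to B$ be a closed immersion of smooth stacks. Multiplication by $[i]$ is an isomorphism $H(X/B_0)\to H(X/B)$, and $i^*[i]$ is the Euler class of the normal bundle.

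### 2.2. The Hall product in families

A *family* is a morphism $\mathcal S=[\mathcal S'/K]\to B=[B'/K]$, where $\mathcal S'\to B'$ is a $K$-equivariant smooth morphism of relative dimension two between smooth quasi-projective varieties. Let $M_n$ be the stack of length $n$ sheaves on the fibres. The stack $E$ of short exact sequences gives a correspondence
$$M_m\times_BM_n\xleftarrow{\,q\,}E\xrightarrow{\,p\,}M_{m+n}.$$

The map $p$ is proper and representable. The stack $E$ is the truncation of the total space of the fibrewise complex $R\mathrm{Hom}(F'',F')[1]$, where $F'$ is the subsheaf and $F''$ the quotient [KV, PS]. This complex is perfect of amplitude $[-1,1]$ and rank zero, and it commutes with base change in $B$. Hence we have a class $[q]\in H^0(E/M_m\times_BM_n)$ that commutes with base change.

Let $X\subseteq M_m$, $X'\subseteq M_n$ and $X''\subseteq M_{m+n}$ be closed, with $p(q^{-1}(X\times_BX'))\subseteq X''$. For $a\in H(X/B)$ and $b\in H(X'/B)$, put
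$$a*b=p_*\big([q]|_{X\times_BX'}\cdot(a\times b)\big)\in H(X''/B).$$
For $[S/G]\to BG$ and supports in $Z$, this is the product of $\mathcal A^G_{S,Z}$. It is associative by the usual argument [KV, PS]: both bracketings are computed by the fundamental class of the derived stack of two-step flags, restricted to the given supports.

For a positive combination $\xi=\sum n_is_i$ of sections, let $M(\xi)$ be the reduced closed substack of sheaves with support cycle $\xi$. Put $\mathbf H(\xi)=H(M(\xi)/B)$. The products $\mathbf H(\xi)\otimes\mathbf H(\xi')\to\mathbf H(\xi+\xi')$ commute with base change.

Suppose $\xi$ and $\xi'$ are disjoint in every fibre. Then the $R\mathrm{Hom}$ complex is acyclic, and direct sum identifies $M(\xi)\times_BM(\xi')$ with $M(\xi+\xi')$ up to nilpotents. Therefore
$$a*b=a\times b=b*a\qquad\text{for even classes with disjoint supports.}\tag{3}$$

### 2.3. Two quoted results

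Let $P_n$ be the stack of pairs of commuting nilpotent $n\times n$ matrices.

**(I)** *The space $\bigoplus_nH^{\rm BM}_*(P_n)$ has the bigraded dimension of a polynomial ring with one generator of length $m$ and degree $2a+2$ for each $m\ge1$, $a\ge0$.*

This follows from Davison's integrality theorem [D2]; see [H, Theorem 1.1 and §3.1]. We use only these dimensions.

**(II)** *The map $e_a\mapsto u^a\cap[\mathbf A^2\times B\mathbf G_m]$ is an isomorphism $Y\cong\mathcal A^T_{\mathbf A^2,\mathbf A^2}$. This algebra is free over $\Lambda$. Its reduction modulo $(t_1,t_2)$ is isomorphic to $U(\mathfrak w)$, with $w_{m,a}$ of length $m$ and degree $2a-2$.*

See [D1, Theorems A and D], and also [MMSV, Theorem B] for $\mathbf A^2$. Here $u$ is the generator of $H^2(B\mathbf G_m)$, with its sign chosen to match (Y1). Changing this sign replaces $\sigma_3$ by $-\sigma_3$.

The elements $w_{1,a}$ generate $\mathfrak w$ and satisfy (Y1) and (Y2) with $\sigma_2=\sigma_3=0$. So $e_a\mapsto w_{1,a}$ defines a surjection $Y/(t_1,t_2)\to U(\mathfrak w)$, which is bijective by the dimensions in (II). This has two consequences.

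* These relations present $\mathfrak w$ as a Lie algebra.
* Since $D_{m,a}$ maps to $w_{m,a}$, the $D_\tau$ form a $\Lambda$-basis of $Y$, by PBW and the graded Nakayama lemma.

Put
$$R=H_{GL_2}=\mathbf Q[c_1,c_2],\qquad N=\bigoplus_nN_n=\mathcal A^{GL_2}_{\mathbf A^2,\{0\}}.$$
By (I), $H^{\rm BM}_*(P_n)$ is even. The Leray spectral sequence over $BGL_2$ therefore degenerates. So $N_n$ is even and free over $R$, and $N_n/(c_1,c_2)=H_*^{\rm BM}(P_n)$.

## 3. Punctual classes in families

A *pointed family* is a family $\mathcal S\to B$ with a section $s$. Put $\mathcal T=s^*T_{\mathcal S/B}$. Its Chern classes make $H^*(B)$ an $R$-algebra.

Fix $n$ and $r\ge\max(n,2)$. Let $J$ be the automorphism group of the augmented algebra $\mathbf C[x,y]/(x,y)^r$. It is the semidirect product of $GL_2$ and a unipotent group. A length $n$ module supported at the origin is killed by $(x,y)^n$, so $J$ acts on $P_n$. Since $J/GL_2$ is an affine space,
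$$H([P_n/J]/BJ)=N_n .$$

Let $I$ be the ideal of $s(B)$. By smoothness, $\mathcal O_{\mathcal S}/I^r$ is locally isomorphic to $\mathcal O_B[x,y]/(x,y)^r$. This defines a map $B\to BJ$, and $M(ns)$ is the pullback of $[P_n/J]$ up to nilpotents. Pulling back $\alpha\in N_n$ gives a class
$$\alpha_s\in\mathbf H(ns).$$
It does not depend on $r$, it commutes with base change, and it is $R$-linear in $\alpha$.

**Lemma 3.1.** *The map $H^*(B)\otimes_RN_n\to\mathbf H(ns)$ is an isomorphism.*

*Proof.* Let $f:M(ns)\to B$ be the projection. A homogeneous $R$-basis $(\alpha_i)$ of $N_n$ gives a morphism $\bigoplus_i\mathbf Q_B[-\deg\alpha_i]\to f_*f^!\mathbf Q_B$. It suffices to show that this is an isomorphism on a smooth cover $B'$ trivializing the $J$-torsor. There the stack is $B'\times P_n$, and the classes are pulled back from a basis of $H^{\rm BM}_*(P_n)$. The Künneth formula concludes. ∎

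Given a pointed family, consider the deformation to the normal cone of its section:
$$\widehat{\mathcal S}=\Big[\operatorname{Spec}_{\mathcal S}\Big(\bigoplus_{k\in\mathbf Z}I^kt^{-k}\Big)\Big/\mathbf G_m\Big]\longrightarrow\widehat B=B\times[\mathbf A^1/\mathbf G_m],$$
where $I^k=\mathcal O_{\mathcal S}$ for $k\le0$. This is again a pointed family, with section $\hat s$.

* Over the open substack $B=B\times[\mathbf G_m/\mathbf G_m]$ it is $(\mathcal S,s)$.
* Over the closed substack $B\times B\mathbf G_m$ it is the vector bundle $\mathcal T\otimes L$ with its zero section. Here $L$ is a character of weight $\pm1$.

Restriction to the closed substack identifies $H^*(\widehat B)$ with $H^*(B)[z]$, where $z=c_1(L)$. Under this identification,
$$c_2(\widehat{\mathcal T})=z^2+c_1(\mathcal T)z+c_2(\mathcal T).\tag{4}$$

**Lemma 3.2.** *In every pointed family, $\alpha_s*\beta_s=(\alpha\beta)_s$.*

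*Proof.* For $[\mathbf A^2/GL_2]\to BGL_2$ this is the definition of the product of $N$. By base change it holds for every rank two vector bundle with its zero section.

For a general pointed family, the difference $\alpha_{\hat s}*\beta_{\hat s}-(\alpha\beta)_{\hat s}$ thus vanishes over $B\times B\mathbf G_m$. By Lemma 3.1, restriction from $\widehat B$ to this substack is an isomorphism. So the difference is zero. Now restrict to the open substack $B$. ∎

## 4. The commutator formula

Let $(\mathcal S\to B,s)$ be a pointed family. The family $\mathcal S\times_B\mathcal S\to\mathcal S$ has two sections: the pullback $s'$ of $s$, and the diagonal $\delta$. They meet exactly over $s(B)\subset\mathcal S$, where the family restricts to the original one. Let
$$j:M((m+n)s)\hookrightarrow M(ms'+n\delta)$$
be the inclusion of the part lying over $s(B)$. Let $[s]\in H^4(B/\mathcal S)$ be the fundamental class.

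**Proposition 4.1.** *Let $\alpha\in N_m$ and $\beta\in N_n$, with $m,n\geq1$. There is a unique $\{\alpha,\beta\}\in N_{m+n}$ such that $\alpha\beta-\beta\alpha=c_2\{\alpha,\beta\}$. For every pointed family,*
$$\alpha_{s'}*\beta_\delta-\beta_\delta*\alpha_{s'}=j_*\big(\{\alpha,\beta\}_s\cdot[s]\big).\tag{5}$$

*Proof.* By (3), the left side of (5) vanishes over $\mathcal S\smallsetminus s(B)$. By §2.1 it equals $j_*(\gamma\cdot[s])$ for some $\gamma\in\mathbf H((m+n)s)$. Pull this equality back along $s$. Lemma 3.2 and the identity $s^*[s]=c_2(\mathcal T)$ give
$$(\alpha\beta-\beta\alpha)_s=c_2(\mathcal T)\,\gamma.\tag{6}$$

For the family $[\mathbf A^2/GL_2]\to BGL_2$, equation (6) says that $\alpha\beta-\beta\alpha\in c_2N$. Since $N$ is free over $R$, the element $\{\alpha,\beta\}$ exists and is unique.

Now take any pointed family, and apply the first paragraph to its deformation $(\widehat{\mathcal S},\hat s)$. Equation (6) becomes
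$$c_2(\widehat{\mathcal T})\big(\gamma-\{\alpha,\beta\}_{\hat s}\big)=0.$$
By Lemma 3.1, $\mathbf H((m+n)\hat s)$ is free over $H^*(B)[z]$. By (4), $c_2(\widehat{\mathcal T})$ is monic in $z$, so it acts injectively. Hence $\gamma=\{\alpha,\beta\}_{\hat s}$, which proves (5) for $\widehat{\mathcal S}$. Restriction to the open substack $\mathcal S\subset\widehat{\mathcal S}$ proves it for $\mathcal S$. ∎

The deformation is needed because $c_2(\mathcal T)$ itself may be zero, in which case (6) says nothing about $\gamma$.

## 5. Classes in $\mathcal A^G_{S,Z}$

In this section all spaces are implicitly divided by $G$. Over the base $S^k$, consider the constant family with fibre $S$ and its tautological sections $x_1,\dots,x_k$.

Let $\xi=\sum m_ix_i$ with all $m_i\ge1$, and put $n=\sum m_i$. Up to nilpotents, $M(\xi)=M_n(S)\times_{\operatorname{Sym}^nS}S^k$. So the projection $\mathrm{pr}:M(\xi)\to M_n(S)$ is finite. For $\kappa\in\mathbf H(\xi)$ and $\nu\in V^{\otimes k}$, define
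$$\kappa\langle\nu\rangle=\mathrm{pr}_*(\kappa|_{Z^k}\cdot\nu)\in\mathcal A^G_{S,Z}.$$

For $\alpha_i\in N_{m_i}$, put
$$(\alpha_1\otimes\dots\otimes\alpha_k)(\nu)=\big((\alpha_1)_{x_1}*\dots*(\alpha_k)_{x_k}\big)\langle\nu\rangle,$$
with products bracketed from the left. For $k=1$ this defines $\alpha(\lambda)$.

**Proposition 5.1.** *For elements of $N$ of positive length, and for $c\in R$:*

* **(a)** $(c\alpha)(\lambda)=\alpha(c\lambda)$;
* **(b)** $(\alpha_1\otimes\dots\otimes\alpha_k)(\lambda_1\times\dots\times\lambda_k)=\alpha_1(\lambda_1)\cdots\alpha_k(\lambda_k)$;
* **(c)** $(\alpha_1\cdots\alpha_k)(\lambda)=(\alpha_1\otimes\dots\otimes\alpha_k)(\Delta^k_*\lambda)$;
* **(d)** $[\alpha(\lambda),\beta(\mu)]=\{\alpha,\beta\}(\lambda\mu)$.

*Proof.* (a) This is the $R$-linearity of $\alpha\mapsto\alpha_{x_1}$.

(b) Let $\kappa,\kappa'$ be even classes over $S^k$ and $S^l$. Commutativity of exterior products gives
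$$(\kappa\times\kappa')|_{Z^{k+l}}\cdot(\nu\times\nu')=(\kappa|_{Z^k}\cdot\nu)\times(\kappa'|_{Z^l}\cdot\nu').$$
For a constant family, the extension stack and the class $[q]$ are pulled back along $\mathrm{pr}\times\mathrm{pr}$ from those of $S$. The projection formula therefore gives $(\kappa*\kappa')\langle\nu\times\nu'\rangle=\kappa\langle\nu\rangle\,\kappa'\langle\nu'\rangle$. Now use induction on $k$.

(c) The projection formula gives $\kappa\langle\Delta^k_*\lambda\rangle=((\Delta^k)^*\kappa)\langle\lambda\rangle$. Apply base change and Lemma 3.2.

(d) Apply Proposition 4.1 to the first projection $S\times S\to S$, pointed by the diagonal. Then $s'=x_1$ and $\delta=x_2$. Evaluate both sides of (5) on $\lambda\times\mu$.

By (b), the left side gives $\alpha(\lambda)\beta(\mu)-(-1)^{|\lambda||\mu|}\beta(\mu)\alpha(\lambda)$, where the sign comes from exchanging the factors of $Z^2$. The right side gives $\{\alpha,\beta\}(\lambda\mu)$, because
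$$[\Delta_S]|_{Z^2}\cdot(\lambda\times\mu)=\Delta_S^!(\lambda\times\mu)=\lambda\mu.\qquad∎$$

For an inclusion $\iota:Z\subseteq Z'$, the projection formula also shows that $\iota_*:\mathcal A^G_{S,Z}\to\mathcal A^G_{S,Z'}$ is an algebra homomorphism satisfying
$$\iota_*(\alpha(\lambda))=\alpha(\iota_*\lambda).\tag{7}$$

## 6. The universal algebra

Define $d_{m,a}\in N_m$ by
$$d_{1,a}=u^a\cap[B\mathbf G_m],\qquad d_{m+1,a}=\tfrac1{a+1}\{d_{m,a+1},d_{1,0}\}.$$
The bracket $\{\,,\}$ has degree $-4$, so $d_{m,a}$ has degree $2a+2$. The ordered product $d_\tau$ has degree $2\operatorname{wt}\tau$.

Apply §5 with $Z=S=\mathbf A^2$ and $G=T$ to define an $R$-linear map
$$\theta:\bigoplus_{n\ge1}N_n\to Y,\qquad\theta(\alpha)=\alpha([\mathbf A^2]).$$
The class $[\mathbf A^2]$ is the unit of $V$, and $\Delta^2_*[\mathbf A^2]=c_2[\mathbf A^2]\otimes[\mathbf A^2]$. So Proposition 5.1 gives
$$\theta(\alpha\beta)=c_2\,\theta(\alpha)\theta(\beta),\qquad\theta(\{\alpha,\beta\})=[\theta(\alpha),\theta(\beta)].\tag{8}$$
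Since $\theta(d_{1,a})=e_a$, it follows that $\theta(d_\tau)=c_2^{\ell(\tau)-1}D_\tau$ for every nonempty $\tau$.

**Proposition 6.1.** *The $d_\tau$ form an $R$-basis of $N$, and $\theta$ is injective. Formula (1) holds, and*
$$\{d_{m,a},d_{n,b}\}=\sum_\tau(-c_1)^{\ell(\tau)-1}h^\tau_{m,a;n,b}\,d_\tau.\tag{9}$$
*Only types with $\operatorname{wt}\tau\le a+b$ occur. For $\tau=((m+n,c))$, the constant term of $h^\tau_{m,a;n,b}$ is $an-bm$ if $c=a+b-1$, and is zero otherwise.*

*Proof.* The elements $\theta(d_\tau)$ are linearly independent over $R$, so the $d_\tau$ are too. By (I) and the freeness of $N$, their $R$-span has the same finite dimension as $N$ in each bidegree. Hence they form a basis, and $\theta$ is injective.

Write $\{d_{m,a},d_{n,b}\}=\sum_\tau f^\tau d_\tau$ with $f^\tau\in R$. The left side has degree $2(a+b)$, which gives the bound on weights. Applying $\theta$ gives
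$$[D_{m,a},D_{n,b}]=\sum_\tau c_2^{\ell(\tau)-1}f^\tau D_\tau.$$

The relations of $Y$ are symmetric in $t_1,t_2,t_3$. So $\mathfrak S_3$ acts on $Y$ by ring automorphisms that permute the $t_i$ and fix every $e_a$, hence every $D_\tau$. Each coefficient $c_2^{\ell(\tau)-1}f^\tau$ is therefore symmetric. It is divisible by $t_1^{\ell(\tau)-1}$, hence by $\sigma_3^{\ell(\tau)-1}$, and the quotient $h^\tau$ lies in $\Lambda^{\mathfrak S_3}=\mathbf Q[\sigma_2,\sigma_3]$.

This proves (1). Since $\sigma_3=-c_1c_2$, it also proves (9). The constant terms are found by reducing (1) modulo $(t_1,t_2)$. ∎

## 7. Proof of Theorem A

Define $D_{m,a}(\lambda)=d_{m,a}(\lambda)$. Relation (2) follows from (9) and Proposition 5.1.

### 7.1. The PBW isomorphism

We lift the map of part 1 to a morphism of complexes and check it on costalks.

Fix $n\geq 1$ and work in the $G$-equivariant derived category of $\operatorname{Sym}^nS$. Let $\mathscr A$ be the direct image of the dualizing complex $\omega_{M_n(S)}$ under the support map. It is bounded below and has constructible cohomology.

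For a type $\tau$ with $|\tau|=n$ and $\ell(\tau)=k$, let $\xi=\sum m_ix_i$, and let $g_\tau:S^k\to\operatorname{Sym}^nS$ be the corresponding finite, $\Gamma_\tau$-invariant map. Put
$$\kappa_\tau=(d_{m_1,a_1})_{x_1}*\dots*(d_{m_k,a_k})_{x_k}\in\mathbf H(\xi).$$
Since $S^k$ is smooth, $\kappa_\tau$ is a morphism from $\omega_{S^k}[-2\operatorname{wt}\tau]$ to the direct image of $\omega_{M(\xi)}$. Apply $g_{\tau*}$ and compose with the trace of the finite map $\mathrm{pr}$. Restricting to invariant summands and summing over $\tau$ gives
$$\Psi:\bigoplus_{|\tau|=n}\big(g_{\tau*}\omega_{S^{\ell(\tau)}}\big)^{\Gamma_\tau}[-2\operatorname{wt}\tau]\longrightarrow\mathscr A.$$
Only finitely many summands contribute below any given degree.

On cohomology with supports in a closed invariant subset $W$, the morphism $\Psi$ induces
$$\bigoplus_\tau H^{\mathrm{BM},G}_*(g_\tau^{-1}W)^{\Gamma_\tau}\to H^{\mathrm{BM},G}_*(\mathrm{supp}^{-1}W),\qquad\nu\mapsto\mathrm{pr}_*(\kappa_\tau|_{g_\tau^{-1}W}\cdot\nu).\tag{10}$$
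For $W=\operatorname{Sym}^nZ$ we have $g_\tau^{-1}W=Z^{\ell(\tau)}$. By Proposition 5.1(b), the map (10) is then the map in part 1. So it suffices to prove that $\Psi$ is an isomorphism.

This can be checked after forgetting $G$. A bounded below constructible complex whose costalks all vanish is zero, by Verdier duality. So it suffices to prove that (10) is bijective when $G$ is trivial and $W$ is a single cycle $\sum_{j=1}^rn_jy_j$, with the $y_j$ distinct.

In this case the target is $\bigotimes_jH^{\rm BM}_*(M(n_jy_j))$. By Lemma 3.1 and Proposition 6.1, it has the basis
$$(d_{\tau_1})_{y_1}\times\dots\times(d_{\tau_r})_{y_r},\qquad|\tau_j|=n_j.\tag{11}$$

A point of the finite set $g_\tau^{-1}W$ distributes the entries of $\tau$ among the $y_j$. It thus determines types $\tau_1,\dots,\tau_r$ with $|\tau_j|=n_j$. As $\tau$ varies, the $\Gamma_\tau$-orbits correspond bijectively to all such tuples. The orbit sums form a basis of the source of (10).

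By (3), factors placed at different points commute. By associativity and Lemma 3.2, every point of the orbit indexed by $(\tau_1,\dots,\tau_r)$ therefore maps to the element (11). So each orbit sum maps to a positive multiple of the corresponding basis vector. This proves part 1.

### 7.2. The presentation

Let $U$ be the algebra defined by the generators and relations in part 2. We have maps
$$\bigoplus_\tau(V^{\otimes\ell(\tau)})^{\Gamma_\tau}\longrightarrow U\longrightarrow\mathcal A^G_{S,Z},$$
and their composite is bijective by part 1.

Filter $U$ by giving $D_{m,a}(\lambda)$ weight $a+1$. The products on the left of (2) have weight $a+b+2$. By Proposition 6.1, the right side has weight at most $a+b$. So $\operatorname{gr}U$ is a quotient of $\operatorname{Sym}_{H_G}(\bigoplus_{m,a}V)$.

In characteristic zero, multiplication identifies $\bigoplus_\tau(V^{\otimes\ell(\tau)})^{\Gamma_\tau}$ with this symmetric algebra. By induction on the weight, the first map above is surjective. Hence both maps are bijective. ∎

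## 8. Proofs of Theorems B and C

**Proof of Theorem B.** If the product on $V$ vanishes, the generators supercommute by (2). Conversely, Proposition 5.1(d) gives
$$[D_{1,1}(\lambda),D_{1,0}(\mu)]=D_{2,0}(\lambda\mu),$$
and $D_{2,0}$ is injective by Theorem A. This proves the first assertion. Now let $G$ be trivial.

(1) If $Z=S$, then $V$ has a unit, so the product is nonzero. Otherwise $\dim Z\le1$, and the only possibly nonzero product is
$$H^{\rm BM}_2(Z)\otimes H^{\rm BM}_2(Z)\to H_0^{\rm BM}(Z).$$
The irreducible curves in $Z$ give a basis of $H_2^{\rm BM}(Z)$. The target has one copy of $\mathbf Q$ for each compact connected component $K$ of $Z$. The $K$-coordinate of $[C][C']$ is the intersection number $C\cdot C'$ if $C,C'\subseteq K$, and is zero otherwise.

If $K$ is reducible, two of its components meet and have positive intersection number. If $K$ is an irreducible curve, the only number to consider is $K^2$. This gives the criterion.

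(2) If $Z\ne S$, then $\lambda\mu\in H_0^{\rm BM}(Z)$ is killed by $c_1$ and $c_2$.

If $Z=S$ is affine, then $H^{>2}(S)=0$ and $H^{>4}(S\times S)=0$. So $\sigma_2$ and $\sigma_3$ act by zero, and $\Delta^2_*(c_1\nu)\in H^{\ge6}(S\times S)$ vanishes for every $\nu$.

In both cases, the only terms of (2) that survive have $\ell(\tau)=1$ and come from the constant term of $h^\tau$. By Proposition 6.1, relation (2) becomes
$$[D_{m,a}(\lambda),D_{n,b}(\mu)]=(an-bm)D_{m+n,a+b-1}(\lambda\mu).$$
These are the defining relations of $U(\mathfrak w\otimes V)$. ∎

**Proof of Theorem C.** For any subtorus $G\subseteq T$, condition (F) holds and $V=H_G\cdot[Z]$. The class $\epsilon$ is the Euler class of the normal bundle of $Z$. Hence
$$[Z][Z]=\epsilon[Z],\qquad\Delta^k_*[Z]=(c_2/\epsilon)^{k-1}[Z]^{\otimes k},\qquad\iota_*[Z]=\epsilon[\mathbf A^2],$$
where $c_2/\epsilon$ is computed in $\Lambda$ before specializing.

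Put $X_{m,a}=D_{m,a}([Z])$. By Theorem A, the $X_\tau$ form a basis, and (2) is the stated presentation. For $G=T$, equation (7) shows that $\iota_*X_\tau=\epsilon^{\ell(\tau)}D_\tau$. So $\iota_*$ is injective with the stated image.

The same argument applies to the other axis, with $\epsilon=t_1$. The intersection statement then follows from $t_1^\ell\Lambda\cap t_2^\ell\Lambda=(t_1t_2)^\ell\Lambda$. The commutativity statement follows from Theorem B. ∎

## 9. Proof of Theorem D

Here $G$ is trivial and $Z=S$, so $V$ is a supercommutative ring with unit $1=[S]$. Put $e_a(\lambda)=D_{1,a}(\lambda)$.

**The relations hold.** Relation (W0) follows from Proposition 5.1(d). By (8) and the injectivity of $\theta$, relations (Y1) and (Y2) hold in $N$ after replacing $e_a$ by $d_{1,a}$, commutators by $\{\,,\}$, and $\sigma_3$ by $-c_1$. Evaluating these identities on $\lambda\mu$ and $\lambda\mu\nu$ gives (W1) and (W2).

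**The elements generate.** This follows from Theorem A and the identity
$$(a+1)D_{m+1,a}(\lambda)=[D_{m,a+1}(\lambda),e_0(1)].$$

So the algebra $U'$ defined by (W0)–(W2) surjects onto $\mathcal A_{S,S}$. It remains to bound its size.

Filter $U'$ by giving $e_a(\lambda)$ weight $a$. Then $\operatorname{gr}U'$ is a quotient of $U(\mathfrak l)$, where $\mathfrak l$ is the Lie superalgebra with generators $e_a(\lambda)$ and relations (W0), (W2) and
$$\sum_{k=0}^3(-1)^k\tbinom3k[e_{i+3-k}(\lambda),e_{j+k}(\mu)]=0.$$
We show that $\mathfrak l$ is a quotient of $\mathfrak w\otimes V$. The argument follows the standard analysis of cocycles on current algebras; compare [NW]. Let $\mathfrak w_m$ be the span of the $w_{m,a}$, and write $|x|=m$ for $x\in\mathfrak w_m$.

**Lemma 9.1.** *Let $m\ge3$. Let $\phi$ be a linear map from $\bigoplus_{i+j=m}\mathfrak w_i\otimes\mathfrak w_j$ to a vector space, such that $\phi([x,y],z)=\phi(x,[y,z])$. Then $\phi=0$.*

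*Proof.* Put $e=w_{1,0}$. The map $\operatorname{ad}e:\mathfrak w_i\to\mathfrak w_{i+1}$ is surjective for all $i\geq1$. By invariance, $\phi(e,[e,z])=0=\phi([z,e],e)$. So $\phi$ vanishes whenever one argument is $e$. Consequently
$$\phi([e,x],y)=\phi(e,[x,y])=0,\qquad\phi(x,[y,e])=\phi([x,y],e)=0.$$
Since $m\ge 3$, one of the two arguments of $\phi$ always lies in the image of $\operatorname{ad}e$. ∎

By the presentation of $\mathfrak w$ in §2.3, the assignment $w_{1,a}\mapsto e_a(1)$ defines a homomorphism $\mathfrak w\to\mathfrak l$. For each $\lambda$, the assignment $w_{1,a}\mapsto e_a(\lambda)$ extends to a derivation $\partial_\lambda:\mathfrak w\to\mathfrak l$ along this homomorphism. Indeed, the derivative of each relation of $\mathfrak w$ is a sum of relations of $\mathfrak l$.

Put $x(\lambda)=\partial_\lambda(x)/|x|$. Then $x(1)$ is the image of $x$ under the homomorphism.

**Lemma 9.2.** *In $\mathfrak l$ we have $[x(\lambda),y(\mu)]=[x,y](\lambda\mu)$.*

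*Proof.* We use induction on $m=|x|+|y|$. The case $m=2$ follows from (W0). Let $m\ge3$.

First take $\mu=1$, and set $b(x,y)=[x(\lambda),y(1)]-[x,y](\lambda)$. The Leibniz rule for $\partial_\lambda$ gives $|x|\,b(x,y)=|y|\,b(y,x)$. Thus $\phi(x,y)=b(x,y)/|y|$ is symmetric.

For $|x|+|y|+|z|=m$, the Jacobi identity and the induction hypothesis give
$$b(x,[y,z])=b([x,y],z)+b([z,x],y).$$
Rewrite this in terms of $\phi$ and add $|x|\,\phi([y,z],x)$ to both sides:
$$m\,\phi([y,z],x)=|x|\,\phi([y,z],x)+|y|\,\phi([z,x],y)+|z|\,\phi([x,y],z).$$
The right side is cyclically symmetric. Hence $\phi([x,y],z)=\phi([y,z],x)=\phi(x,[y,z])$, and Lemma 9.1 gives $b=0$.

For general $\mu$, set $\psi(x,y)=[x(\lambda),y(\mu)]-[x,y](\lambda\mu)$. Let $|x|+|y|+|z|=m$. By induction, $[x(\lambda),y(\mu)]=[x,y](\lambda\mu)$. Apply $\operatorname{ad}z(1)$ to this identity and use the case just proved. This gives
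$$\psi([z,x],y)+\psi(x,[z,y])=0.$$
By Lemma 9.1, $\psi=0$. ∎

By Lemma 9.2, $\mathfrak l$ is spanned by the elements $w_{m,a}(\lambda)$. Each has the same length and cohomological degree as $D_{m,a}(\lambda)$. So in every bidegree,
$$\dim U'\le\dim U(\mathfrak l)\le\dim\operatorname{Sym}\Big(\bigoplus_{m,a}V\Big)=\dim\mathcal A_{S,S}<\infty,$$
where the equality is Theorem A. The surjection $U'\to\mathcal A_{S,S}$ is therefore an isomorphism. ∎
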